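\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Question*}{Question}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\PH{\mathcal{PH}}
\def\e{\varepsilon}
\def\Fix{\operatorname{Fix}}

\keywords{Partial hyperbolicity, center fixing, discretized Anosov flow, dynamical coherence, minimal set}

\begin{document}
\title[Center fixing diffeomorphisms]{Center fixing partially hyperbolic diffeomorphisms are discretized Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
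We prove that a partially hyperbolic diffeomorphism which fixes every leaf of a one-dimensional center foliation is a discretized Anosov flow. The manifold may have any dimension, and neither dynamical coherence nor any form of recurrence is assumed. This answers a question of Martinchich and, in the category of topological Anosov flows, a question of Gogolev.

More generally, if every center leaf is periodic, then the periods are bounded and an iterate is a discretized Anosov flow. We also show that the foliation need not be assumed tangent to the center bundle.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Our setting}
The time one map of an Anosov flow is one of the basic examples of a partially hyperbolic diffeomorphism. Its center leaves are the orbits of the flow, and it sends each of them to itself. By \cite{HPS}, every $C^1$ small perturbation also has a center foliation all of whose leaves are fixed. Diffeomorphisms with this property are called \emph{center fixing}, see \cite{AVW}.

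These examples have a stronger property: each point is moved along its leaf by an amount which depends continuously on the point. Such maps are called \emph{discretized Anosov flows}. They form one of the main classes in the classification program \cite{BW,BFFP}, and their structure is understood in all dimensions \cite{M1}. In particular, their center leaves are the orbits of a topological Anosov flow.

For a general center fixing map, the distance from $x$ to $f(x)$ inside the center leaf is finite but could be unbounded, just as the leaves of a foliation by circles can have unbounded length \cite{Su}. In 2011, A. Gogolev \cite[Question 1.3]{G} asked whether a center fixing diffeomorphism with one-dimensional center is, up to a finite cover, leaf conjugate to the time one map of an Anosov flow. S. Martinchich \cite[Section 3.2]{M1} posed the problem in the following form.

\begin{Question*}
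Suppose that a partially hyperbolic diffeomorphism fixes every leaf of a one-dimensional center foliation. Is it a discretized Anosov flow?
\end{Question*}

Building on the work of C. Bonatti and A. Wilkinson \cite{BW}, Martinchich gave a positive answer for transitive diffeomorphisms of $3$-manifolds \cite[Theorem D]{M1}. In \cite{M2}, which is the closest earlier work, he extended it to all dimensions under two hypotheses, dynamical coherence and transitivity. In dimension three, discretized Anosov flows have also been obtained from recurrence together with a uniform control on the iterates of center arcs \cite{BZ,EMP,F}.

Here we answer the question with no additional hypothesis.

\subsection{Statement of the results}
Let $M$ be a closed manifold of any dimension. We write $\PH(M)$ for the set of $C^1$ partially hyperbolic diffeomorphisms of $M$ whose splitting $TM=E^s\oplus E^c\oplus E^u$ has $\dim E^c=1$ and $E^s,E^u\neq0$. All our foliations are continuous, with $C^1$ leaves tangent to a continuous distribution. A \emph{center foliation} is an $f$-invariant foliation tangent to $E^c$. A leaf $L$ is \emph{periodic} if $f^n(L)=L$ for some $n\geq1$, which may depend on $L$.

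Following \cite{M1}, we call $f\in\PH(M)$ a \emph{discretized Anosov flow} if there are a continuous flow $\varphi_t$, whose velocity is a continuous nowhere vanishing vector field, and a continuous function $\tau:M\to\R$ such that
$$f(x)=\varphi_{\tau(x)}(x)\quad\textrm{for every }x\in M.$$

\begin{mainthm}\label{thm.A}
Let $f\in\PH(M)$ and let $\cF^c$ be a center foliation of $f$.
\begin{itemize}
\item[--] If every leaf of $\cF^c$ is fixed, then $f$ is a discretized Anosov flow, for a flow whose orbits are the leaves of $\cF^c$.
\item[--] If every leaf of $\cF^c$ is periodic, then the same conclusion holds for some iterate $f^q$, $q\geq 1$.
\end{itemize}
\end{mainthm}

\begin{Remark}
It is not enough that many leaves be periodic. The product of a linear Anosov map with the identity of the circle has a dense set of periodic center leaves. The example of \cite{BPP} fixes every center stable leaf, every center unstable leaf and a non-empty open set of center leaves \cite[Sections 4 and 5]{Z}. In both cases, no iterate is a discretized Anosov flow.
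\end{Remark}

Together with the results of \cite{M1} recalled in Theorem~\ref{t.daf}, Theorem~\ref{thm.A} gives the following.

\begin{corollary}
Every center fixing $f\in\PH(M)$ is dynamically coherent, plaque expansive and homotopic to the identity. Its center stable and center unstable foliations are complete, and it is leaf conjugate to the time one map of a topological Anosov flow. The center fixing diffeomorphisms form a $C^1$ open and closed subset of $\PH(M)$.
\end{corollary}

Thus Gogolev's question has a positive answer, without passing to a cover, if topological Anosov flows are allowed. Whether the flow is orbit equivalent to a smooth Anosov flow is a separate problem which we do not treat; see \cite{Sh} for transitive flows on $3$-manifolds.

Our second result removes the tangency to $E^c$ from the hypotheses.

\begin{mainthm}\label{thm.B}
Let $f\in\PH(M)$ and let $\cF$ be an $f$-invariant one-dimensional foliation all of whose leaves are periodic. Then $\cF$ is tangent to $E^c$.
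\end{mainthm}

By Theorems~\ref{thm.A} and~\ref{thm.B}, one obtains the same class of diffeomorphisms if, in the definition of a discretized Anosov flow, $\tau$ is allowed to be an arbitrary function.

The starting point of the proof is the argument by which J. Zhang \cite{Z} showed that a neutral center forces completeness: one iterates until a strong stable distance is small, while the center arcs keep a bounded length. Related arguments give dynamical coherence when the center foliation is uniformly compact \cite{BB} or is acted on quasi-isometrically \cite{M1}. We have no such bound on $M$, so in Section~\ref{s.holonomy} we run the argument along a single arc, without dynamical coherence. In Section~\ref{s.minimal} we show that the bound does hold on every minimal set of $\cF^c$. If the minimal set is not a circle, we deduce that an iterate of $f$ agrees with a center holonomy on the strong leaves through it. In Section~\ref{s.A} we show that these strong leaves are dense, which gives dynamical coherence, and we then treat the circles. As in the theory of compact foliations \cite{E}, the proof ends by showing that a closed saturated ``bad set'' is empty.

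\section{Preliminary}
In this section we fix the notation and gather some general facts.

A diffeomorphism $f$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and $N\geq1$ such that, for unit vectors $v^s,v^c,v^u$ in the three bundles at any point,
$$\|Df^Nv^s\|<\min\{1,\|Df^Nv^c\|\},\qquad \|Df^Nv^u\|>\max\{1,\|Df^Nv^c\|\}.$$
We choose the metric so that $\|Df|_{E^s}\|$ and $\|Df^{-1}|_{E^u}\|$ are bounded by some $\lambda<1$. We fix an upper bound $\Lambda>1$ for $\|Df^{\pm1}\|$.

The strong foliations are denoted by $\cF^{ss}$ and $\cF^{uu}$, the distances in their leaves by $d^s$ and $d^u$, and the closed balls by $\cF^{ss}_r(x)$ and $\cF^{uu}_r(x)$. The leaves are Euclidean spaces and the balls vary continuously with $x$ \cite{HPS}. For each $r$, the set of pairs $(x,y)$ with $y\in\cF^{ss}_r(x)$ is compact and $d^s$ is continuous on it. Each statement below about $\cF^{ss}$ has a counterpart for $\cF^{uu}$, obtained by replacing $f$ by $f^{-1}$, and conversely.

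\subsection{The center flow and short paths}\label{s.flow}
Let $\cF^c$ be a center foliation of $f\in\PH(M)$. The unit vectors of $E^c$ form a double cover of $M$, possibly disconnected. The lifted foliation is oriented, and the lift of $f$ induced by $Df$ preserves this orientation. Each leaf has two lifts, so periodic leaves lift to periodic leaves.

\emph{In this subsection, and from Section~\ref{s.holonomy} to Section~\ref{s.circles}, we assume that $\cF^c$ is oriented and that $f$ preserves the orientation.} Moving along the leaves at unit speed defines a continuous flow $\theta_t$, the \emph{center flow}. A \emph{center arc} is a path $\theta_I(x)=(\theta_r(x))_{r\in I}$, where $I$ is a compact interval containing $0$. Lengths of arcs are counted with multiplicity.

For small $\e$, the set
$$D_\e(x)=\bigcup_{|a|\leq\e}\cF^{ss}_\e(\theta_a(x))$$
is a disc whose interior is a $C^1$ submanifold tangent to $E^s\oplus E^c$, see \cite[Proposition 3.4]{BBI} and \cite[Lemma 2.1]{M1}. This does not require dynamical coherence.

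Given $\e_0>0$, a \emph{short $csu$-path} from $x$ to $y$ is a pair $(a,z)$ such that
$$|a|\leq\e_0,\qquad z\in\cF^{ss}_{\e_0}(\theta_a(x)),\qquad y\in\cF^{uu}_{\e_0}(z).$$
Its \emph{legs} have lengths $|a|$, $d^s(\theta_a(x),z)$ and $d^u(z,y)$. Short $cus$-paths are defined by exchanging the two strong foliations.

\begin{lemma}\label{l.short}
There are $\e_0,\delta_0\in(0,1/2)$ and $C>1$ such that:
\begin{itemize}
\item there is at most one short $csu$-path from $x$ to $y$, and its legs have length at most $C\,d(x,y)$;
\item if $d(x,y)\leq\delta_0$, this path exists and depends continuously on $(x,y)$.
\end{itemize}
The same holds for $cus$-paths.
\end{lemma}
\begin{proof}
In charts of small uniform size the three bundles are almost constant. Hence the discs $D_\e(x)$, the short center arcs and the local strong leaves are graphs of small slope over the corresponding subspaces. Existence, uniqueness and the estimate follow from transversality. Continuity follows from uniqueness and compactness.
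\end{proof}

We will often use the following case of uniqueness:
\begin{equation}\label{e.once}
|a|\leq\e_0\ \textrm{ and }\ \theta_a(x)\in\cF^{ss}_{\e_0}(x)\cup\cF^{uu}_{\e_0}(x)\quad\Longrightarrow\quad a=0.
\end{equation}
In particular, a center leaf meets a strong leaf in a countable set.

\subsection{Discretized Anosov flows}
One says that $f$ is \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations $\cF^{cs}$ and $\cF^{cu}$. These are \emph{complete} if each of their leaves is the union of the corresponding strong leaves through any center leaf that it contains.

\begin{theorem}[Martinchich \cite{M1}]\label{t.daf}
Let $f\in\PH(M)$.
\begin{enumerate}
\item Suppose that $f$ has a center foliation $\cF^c$ and that, for some $R>0$, every $x$ is joined to $f(x)$ by a path of length at most $R$ in a leaf of $\cF^c$. Then $f$ is a discretized Anosov flow, for a flow whose orbits are the leaves of $\cF^c$.
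\item If $f$ is a discretized Anosov flow, then it is dynamically coherent and plaque expansive, $\cF^{cs}$ and $\cF^{cu}$ are complete, and $\varphi_t$ is a topological Anosov flow. Discretized Anosov flows form a $C^1$ open and closed subset of $\PH(M)$.
\end{enumerate}
\end{theorem}
Only the first item, which is \cite[Proposition 3.3]{M1}, enters the proof of Theorem~\ref{thm.A}.

\subsection{Homeomorphisms of Euclidean spaces}
\begin{theorem}[Montgomery \cite{Mo}]\label{t.mont}
A homeomorphism of a connected manifold for which every point is periodic has finite order.
\end{theorem}

By a \emph{continuum} we mean a compact connected set with more than one point. The next lemma goes back to Birkhoff \cite{Bi}.

\begin{lemma}\label{l.birkhoff}
Let $P$ be a homeomorphism of $\R^d$, $d\geq1$, which fixes $0$, and let $B$ be a closed ball centered at $0$. There is a continuum $X$ such that $P^n(X)\subset B$ for all $n\geq0$, or $P^n(X)\subset B$ for all $n\leq0$.
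\end{lemma}
\begin{proof}
Let $B_k\subset B$ be closed balls centered at $0$ with radii tending to zero. If all forward iterates of some $B_k$ lie in $B$, take $X=B_k$. Otherwise let $n_k$ be the least $n\geq0$ with $P^n(B_k)\not\subset B$. Then $n_k\to\infty$, and $P^{n_k}(B_k)$ contains an arc $X_k\subset B$ from $0$ to $\partial B$. We have $P^{-j}(X_k)\subset B$ for $0\leq j\leq n_k$, so any Hausdorff limit of the $X_k$ has the second property.
\end{proof}

\subsection{Orbits avoiding countably many invariant sets}
The following lemma combines the use of growing continua, as in \cite{Ma}, with the interleaving of strategies in Schmidt's games \cite{Sc}. It does not involve a center foliation. Continua in a leaf are taken for the topology of the leaf.

\begin{lemma}\label{l.avoid}
Let $E_0,E_1,\dots$ be compact $f$-invariant sets, each of which meets every strong unstable leaf in at most one point. Then every continuum $X$ in a strong unstable leaf contains a point whose $\omega$-limit set is disjoint from $\bigcup_iE_i$.
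\end{lemma}
\begin{proof}
Call a continuum $Y$ a \emph{unit continuum centered at $c\in Y$} if $\max_{y\in Y}d^u(c,y)=1$. If a continuum $Y$ contains $c$ and a point at distance at least $1$ from $c$, then the component of $c$ in $Y\cap\cF^{uu}_1(c)$ is a unit continuum centered at $c$.

Fix $N$ with $\lambda^{-N}\geq3$. If $Y$ is a unit continuum, then $f^N(Y)$ contains two points at distance at least $3$. Hence it contains two unit continua $Y',Y''$ such that $Y'\times Y''$ lies in the compact set
$$\{(v,w):\ w\in\cF^{uu}(v),\ 1\leq d^u(v,w)\leq2\Lambda^N\}.$$
This set is disjoint from $E_i\times E_i$. So there is $\eta_i>0$, independent of $Y$, such that one of $Y',Y''$ is at distance at least $\eta_i$ from $E_i$.

Choose $m\geq0$ and a unit continuum $Y_0\subset f^m(X)$. For $j\geq1$, write $j=2^i(2k+1)$ and choose a unit continuum $Y_j\subset f^N(Y_{j-1})$ at distance at least $\eta_i$ from $E_i$. Let $x$ belong to all the nested compact sets $f^{-m-Nj}(Y_j)$. For each $i$, the orbit of $x$ is $\eta_i$-far from $E_i$ along an arithmetic progression of times. If $\omega(x)$ met the invariant set $E_i$, the orbit would stay closer than $\eta_i$ to $E_i$ during arbitrarily long intervals of time, which is impossible.
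\end{proof}

\section{Center holonomy along arcs with bounded iterates}\label{s.holonomy}
In this section the leaves are not assumed to be periodic. A center arc is \emph{forward bounded} if the lengths of its images under $f^n$, $n\geq0$, are bounded. A center leaf is \emph{forward bounded} if each of its arcs is.

\begin{definition}
Let $y\in\cF^{ss}(x)$. A \emph{companion} of the arc $\theta_I(x)$ through $y$ is a path $(\theta_{t(r)}(y))_{r\in I}$, where $t:I\to\R$ is continuous and $t(0)=0$, such that
$$\theta_{t(r)}(y)\in\cF^{ss}(\theta_r(x))\quad\textrm{and}\quad\sup_{r\in I}d^s(\theta_r(x),\theta_{t(r)}(y))<\infty.$$
\end{definition}

Up to reparametrization, $f^{\pm1}$ sends companions to companions. When it exists, the function $t$ is unique and strictly monotone. Indeed, after iterating we may assume that the stable distances are less than $\e_0/2$. Then \eqref{e.once} shows that the closed set where two such functions agree is open, and that $t$ is locally injective.

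The next lemma is the form of Zhang's argument that we need. Since $f$ is not known to be dynamically coherent, we also have to exclude a drift of the leaf of $y$ in the unstable direction.

\begin{lemma}\label{l.companion}
For any $R>0$ and $\eta>0$ there is $\delta>0$ with the following property. If all forward iterates of $\theta_I(x)$ have length at most $R$ and $y\in\cF^{ss}_\delta(x)$, then $\theta_I(x)$ has a companion through $y$. This companion is forward bounded and satisfies
$$|t(r)-r|\leq\eta,\qquad d^s(\theta_r(x),\theta_{t(r)}(y))\leq\eta\qquad\textrm{for all }r\in I.$$
Moreover, $t(r)$ depends continuously on such triples $(x,y,r)$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda\eta\leq\e_0$ and $\eta\leq\delta_0$. Choose $\delta\leq\eta$ so that $d(v,w)\leq\delta$ implies $d(\theta_\rho(v),\theta_\rho(w))\leq\eta/C$ for $|\rho|\leq R$. Put $x_n=f^n(x)$ and $y_n=f^n(y)$. By Lemma~\ref{l.short}, for $n\geq0$ and $|\rho|\leq R$,
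\begin{equation}\label{e.legs}
\textrm{the short $cus$-path from $\theta_\rho(y_n)$ to $\theta_\rho(x_n)$ has legs of length $\leq\eta$.}
\end{equation}
For $n=0$ and $\rho=r\in I$, denote this path by $(t(r)-r,z(r))$. Its vertices are $\theta_r(y)$, $\theta_{t(r)}(y)$, $z(r)$ and $\theta_r(x)$. The function $t$ has the stated continuity, and $t(0)=0$. We have to show that $z(r)=\theta_{t(r)}(y)$.

Write
$$f^n(\theta_r(x))=\theta_{\rho_n(r)}(x_n),\qquad f^n(\theta_{t(r)}(y))=\theta_{t_n(r)}(y_n),$$
where $\rho_n$ and $t_n$ are continuous and vanish at $0$. We have $|\rho_n|\leq R$ and $d^s(f^n(z(r)),\theta_{\rho_n(r)}(x_n))\leq\eta$. We prove by induction that, for all $n\geq 0$ and $r\in I$,
\begin{equation}\label{e.induction}
|t_n(r)-\rho_n(r)|\leq\eta\quad\textrm{and}\quad d^u(\theta_{t_n(r)}(y_n),f^n(z(r)))\leq\eta.
\end{equation}
This holds for $n=0$. If it holds for $n-1$, then the unstable distance at time $n$ is at most $\Lambda\eta\leq\e_0$. Hence, for any $r$ such that $|t_n(r)-\rho_n(r)|\leq\e_0$, the pair $(t_n(r)-\rho_n(r),f^n(z(r)))$ is a short $cus$-path from $\theta_{\rho_n(r)}(y_n)$ to $\theta_{\rho_n(r)}(x_n)$. For such $r$, \eqref{e.legs} gives \eqref{e.induction}. In particular, the continuous function $|t_n-\rho_n|$ takes no value in $(\eta,\e_0]$. As it vanishes at $0$, it is at most $\eta$ on $I$, and the induction is complete.

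Since $f$ expands $d^u$, the second inequality in \eqref{e.induction} forces $z(r)=\theta_{t(r)}(y)$. So we have a companion. By monotonicity and the first inequality, its forward iterates have length at most $R+2\eta$.
\end{proof}

Now assume that the leaf of $x$ is forward bounded. Given $y\in\cF^{ss}(x)$ and an arc $\theta_I(x)$, we can apply Lemma~\ref{l.companion} to their images under $f^n$, for $n$ large, and pull back the companion. The same $n$ works for all $y$ in a compact subset of $\cF^{ss}(x)$. Together with the uniqueness of companions, this gives:

\begin{corollary}\label{c.holonomy}
If the leaf of $x$ is forward bounded, then every arc $\theta_I(x)$ has a forward bounded companion $\theta_{t(y,r)}(y)$ through every $y\in\cF^{ss}(x)$. The maps
$$h^x_r:\cF^{ss}(x)\to\cF^{ss}(\theta_r(x)),\qquad h^x_r(y)=\theta_{t(y,r)}(y),\qquad r\in\R,$$
are homeomorphisms, and:
\begin{itemize}
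\item $t(y,r)$ and $d^s(\theta_r(x),h^x_r(y))$ are continuous in $(y,r)$;
\item $h^x_{r+r'}=h^{\theta_r(x)}_{r'}\circ h^x_r$;
\item $f^n\circ h^x_r=h^{f^n(x)}_\rho\circ f^n$, where $\rho$ is the signed length of the image under $f^n$ of the arc from time $0$ to time $r$.
\end{itemize}
\end{corollary}

We omit the superscript $x$ when it is clear. Note that $t(y,\cdot)$ might be bounded, so the points $h_r(y)$ need not fill the center leaf of $y$. Thus Corollary~\ref{c.holonomy} is weaker than completeness.

\section{The minimal sets of the center flow}\label{s.minimal}
In this section and the next one, \emph{every center leaf is periodic}. A minimal set of the flow $\theta_t$ is called \emph{aperiodic} if it is not a compact leaf. The image under $f^{\pm1}$ of an aperiodic minimal set is again one.

\subsection{Exceptional leaves}
A center leaf is \emph{exceptional} if it is compact or contains a periodic point of $f$.

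\begin{lemma}\label{l.isolated}
Let $p\in\Fix(f^q)$, $q\geq1$. There is $\delta>0$ such that any point $y$ with $d(y,p)\leq\delta$ and $f^q(y)\in\theta_{[-\delta,\delta]}(y)$ belongs to $\theta_{[-\e_0,\e_0]}(p)$.
\end{lemma}
\begin{proof}
Otherwise there are points $y_k\to p$ outside this arc such that $f^q(y_k)=\theta_{b_k}(y_k)$ with $b_k\to0$. We work in the exponential chart at $p$. After sliding $y_k$ along its leaf by a time tending to zero, we may assume that $y_k$ is a non-zero vector of $E^s(p)\oplus E^u(p)$. Then
$$f^q(y_k)-y_k=(D_pf^q-\operatorname{Id})y_k+o(\|y_k\|).$$
Since $D_pf^q-\operatorname{Id}$ is invertible on $E^s(p)\oplus E^u(p)$, this vector is non-zero and its direction approaches that subspace. But it is the chord of a center arc of length tending to zero, so its direction approaches $E^c(p)$, a contradiction.
\end{proof}

\begin{lemma}\label{l.countable}
There are at most countably many exceptional leaves. If $E$ is the $f$-orbit of a compact leaf, or $E=\Fix(f^q)$, then $E$ meets each strong leaf in at most one point.
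\end{lemma}
\begin{proof}
By Lemma~\ref{l.isolated}, each set $\Fix(f^q)$ is covered by finitely many center arcs. Suppose that infinitely many compact leaves of length at most $R$ are fixed by $f^q$. A sequence of distinct ones converges in the Hausdorff topology to a compact leaf $\gamma$ fixed by $f^q$. This is impossible, because a compact normally hyperbolic submanifold is the maximal invariant set in one of its neighborhoods \cite[Theorem 4.1]{HPS}. This proves the first assertion.

Two points of $E$ on the same strong stable leaf have forward iterates which are arbitrarily close for $d^s$. If they are periodic, they coincide. If $E$ is a finite union of compact leaves, these iterates are joined by a short center arc, and they coincide by \eqref{e.once}. The unstable case is symmetric.
\end{proof}

\subsection{Center arcs in minimal sets}
\begin{lemma}\label{l.baire}
Let $K$ be a minimal set of $\theta_t$, or a minimal set of $f$, which meets no compact leaf. Then there are $q\geq1$ and a continuous function $\tau:K\to\R$ such that $f^q(x)=\theta_{\tau(x)}(x)$ on $K$.
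\end{lemma}
\begin{proof}
The sets $Z_{q,N}=\{x:f^q(x)\in\theta_{[-N,N]}(x)\}$ are closed, and countably many of them cover $M$. By Baire's theorem, one of them contains a non-empty open subset $V$ of $K$. By minimality, $K$ is covered by finitely many sets $\theta_t(V)$ in the first case, and by finitely many sets $f^n(V)$ in the second. Since
$$\theta_t(Z_{q,N})\subset Z_{q,N+(1+\Lambda^q)|t|}\quad\textrm{and}\quad f^{\pm1}(Z_{q,N})\subset Z_{q,\Lambda N},$$
we get $K\subset Z_{q,N'}$ for some $N'$. The leaves through $K$ are not compact, so $\tau(x)$ is uniquely defined. The function $\tau$ is bounded and has a closed graph, hence it is continuous.
\end{proof}

\begin{lemma}\label{l.neutral}
Let $K$ be a minimal set of $\theta_t$.
\begin{enumerate}
\item If $K$ is aperiodic, the function $\tau$ of Lemma~\ref{l.baire} does not vanish.
\item There is $R>0$ such that all iterates, forward and backward, of any center arc of length at most $2$ in $K$ have length at most $R$.
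\item Each center leaf in $K$ meets each strong leaf in at most one point.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K$ is a compact leaf, its orbit consists of finitely many circles. This gives (2), and (3) is contained in Lemma~\ref{l.countable}. So let $K$ be aperiodic.

If $\tau(p)=0$, then by Lemma~\ref{l.isolated} a neighborhood of $p$ in $K$ lies in $\theta_{[-\e_0,\e_0]}(p)$. As $p$ is recurrent for the flow, its leaf is compact, a contradiction. This proves (1).

The images under the powers of $f^q$ of the arc from $x$ to $f^q(x)$ tile the leaf of $x$, and their lengths lie between $\min|\tau|>0$ and $\max|\tau|$. An arc of length at most $2$ is covered by a uniformly bounded number of tiles, and so are its images under the powers of $f^q$. This proves (2).

For (3) we argue as in \cite[Section 3]{Z}. Suppose that $x\in K$ and $\theta_T(x)\in\cF^{ss}(x)$ with $T>0$. The lengths of the arcs $f^{qn}(\theta_{[0,T]}(x))$ are bounded by (2). The stable distance between their endpoints tends to zero, so by \eqref{e.once} these lengths exceed $\e_0$ for $n$ large. A subsequence therefore converges to a closed orbit of $\theta_t$ in $K$, a contradiction. The unstable case is symmetric.
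\end{proof}

The next result provides many aperiodic minimal sets. Limit sets always refer to $f$.

\begin{lemma}\label{l.many}
Every continuum in a strong unstable (resp. strong stable) leaf contains a point whose $\omega$-limit set (resp. $\alpha$-limit set) meets an aperiodic minimal set.
\end{lemma}
\begin{proof}
By Lemmas~\ref{l.avoid} and~\ref{l.countable}, the continuum contains a point $x$ such that $\omega(x)$ has no periodic point and meets no compact leaf. Let $K_0\subset\omega(x)$ be a minimal set of $f$, and let $q,\tau$ be given by Lemma~\ref{l.baire}. Then $\tau$ does not vanish on $K_0$. The union $K_1$ of the center arcs from $z$ to $f^q(z)$, for $z\in K_0$, is compact. As $|\tau|$ is bounded from below, $K_1$ is the union of the center leaves through $K_0$. Any minimal set of $\theta_t$ in $K_1$ is aperiodic and meets $K_0$.
\end{proof}

\subsection{Comparing $f$ with the center holonomy}
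Let $x$ belong to a minimal set $K$ of $\theta_t$, and put
$$\Gamma_x=\{(n,T)\in\Z\times\R:\ f^n(x)=\theta_T(x)\}.$$
Through the covering $r\mapsto\theta_r(x)$, an element $(n,T)$ determines the lift to $\R$ of $f^n|_{\cF^c(x)}$ which sends $0$ to $T$. Adding the exponents and composing the lifts makes $\Gamma_x$ a group. If the leaf of $x$ is not compact, then $T$ is determined by $n$ and $\Gamma_x\simeq\Z$. If it is compact, the lifts preserve the orientation and hence commute with the deck translations, so $\Gamma_x\simeq\Z^2$.

By Lemma~\ref{l.neutral}, Corollary~\ref{c.holonomy} applies at $x$. Its last two items show that
$$(n,T)\cdot y=(h^x_T)^{-1}(f^n(y))$$
defines an action of $\Gamma_x$ on $\cF^{ss}(x)$ by homeomorphisms fixing $x$, and that $f^m$ conjugates this action to that of $\Gamma_{f^m(x)}$. Using companions along $\cF^{uu}$, we define in the same way an action of $\Gamma_x$ on $\cF^{uu}(x)$.

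Let $\delta_K$ be given by Lemma~\ref{l.companion} for $\eta=1/2$ and the constant $R$ of Lemma~\ref{l.neutral}. We say that $y\in\cF^{ss}(x)$ is \emph{positively trapped} if
$$d^s(\theta_r(x),h_r(y))\leq\delta_K\quad\textrm{for all }r\geq0,$$
and \emph{negatively trapped} if this holds for all $r\leq0$.

\begin{lemma}\label{l.trapped}
A positively or negatively trapped point $y\in\cF^{ss}(x)$ is fixed by some $(n,T)\in\Gamma_x$ with $n\neq0$.
\end{lemma}
\begin{proof}
We treat the positive case. By the choice of $\delta_K$, we have $t(y,r+1)\geq t(y,r)+1/2$ for $r\geq0$. Hence the points $h_r(y)$, $r\geq0$, fill the positive $\theta_t$-orbit of $y$.

Let $f^m$, $m\geq1$, fix the center leaves of $x$ and $y$. As $f$ preserves the orientation, one of the points $f^{\pm m}(y)$ belongs to the positive orbit of $y$. So $f^n(y)=h_T(y)$ for some $n\in\{m,-m\}$ and $T\geq0$. The points $f^n(x)$ and $\theta_T(x)$ then lie on the same strong stable leaf and on the same center leaf. They coincide by Lemma~\ref{l.neutral}(3). Thus $(n,T)$ belongs to $\Gamma_x$ and fixes $y$.
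\end{proof}

\begin{proposition}\label{p.aperiodic}
If $x$ belongs to an aperiodic minimal set $K$, then some $(n,T)\in\Gamma_x$ with $n>0$ acts trivially on $\cF^{ss}(x)$ and on $\cF^{uu}(x)$.
\end{proposition}
\begin{proof}
Since $\Gamma_x\simeq\Z$, it suffices to show that each of the two actions has a non-trivial kernel. By symmetry we only consider $\cF^{ss}(x)$. Let $q,\tau$ be given by Lemma~\ref{l.baire}. As $K$ is connected, we may assume, reversing the flow if necessary, that $\tau>0$.

\begin{claim}\label{c.negative}
For $z\in K$, no point of $\cF^{ss}(z)\setminus\{z\}$ is negatively trapped.
\end{claim}
\begin{proof}
Let $y$ be negatively trapped. Taking powers of the element given by Lemma~\ref{l.trapped}, we find elements $(n,T)$ fixing $y$ with $n\in q\Z$ and $n\to-\infty$. For these, $T<0$ because $\tau>0$. Therefore
$$d^s(f^n(z),f^n(y))=d^s(\theta_T(z),h_T(y))\leq\delta_K.$$
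Since $f^{-1}$ expands $d^s$, we get $y=z$.
\end{proof}

\begin{claim}\label{c.positive}
There is $\delta'>0$ such that, for all $z\in K$, every point of $\cF^{ss}_{\delta'}(z)$ is positively trapped.
\end{claim}
\begin{proof}
Otherwise there are $z_k\in K$ and $y_k\in\cF^{ss}(z_k)$ with $d^s(z_k,y_k)\to0$, and a first time $r_k>0$ at which $d^s(\theta_{r_k}(z_k),h_{r_k}(y_k))=\delta_K$. For each integer $N$, Lemma~\ref{l.companion} applies with the constant $NR$ to all arcs of length $N$ in $K$. It follows that $r_k\to\infty$.

Let $(z,y)$ be a limit point of the pairs $(\theta_{r_k}(z_k),h_{r_k}(y_k))$. Then $z\in K$ and $d^s(z,y)=\delta_K$. By Lemma~\ref{l.companion}, the point $h^v_r(w)$ depends continuously on $v\in K$, $w\in\cF^{ss}_{\delta_K}(v)$ and $|r|\leq1$. Applying this repeatedly, we see that $y$ is negatively trapped. This contradicts Claim~\ref{c.negative}.
\end{proof}

Let $y\in\cF^{ss}(x)$. For $m\in q\Z$ large, $f^m(x)\in K$ and $f^m(y)\in\cF^{ss}_{\delta'}(f^m(x))$. By Claim~\ref{c.positive} and Lemma~\ref{l.trapped}, the point $f^m(y)$ has a non-trivial stabilizer, and so does $y$. Thus every point of $\cF^{ss}(x)$ is periodic under a generator of $\Gamma_x$, and Theorem~\ref{t.mont} concludes the proof.
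\end{proof}

\section{Bounded displacement along the center: Proof of Theorem~\ref{thm.A}}\label{s.A}
We first prove dynamical coherence. It allows us to pass from the two strong leaves through a point to a whole neighborhood of it.

\subsection{Dynamical coherence}
\begin{lemma}\label{l.dense}
The union of the forward bounded center leaves is dense in $M$.
\end{lemma}
\begin{proof}
Let $O$ be a non-empty open set. By Lemma~\ref{l.many}, there is $w\in O$ such that $\omega(w)$ meets an aperiodic minimal set $K$. Let $D\subset O$ be a strong unstable disc centered at $w$. For a suitable large $m$, the point $f^m(w)$ is $\delta_0$-close to $K$ and $f^m(D)$ contains $\cF^{uu}_{\e_0}(f^m(w))$. By Lemma~\ref{l.short}, $f^m(D)$ meets the strong stable leaf of a point of $K$. Hence $O$ meets $\cF^{ss}(x)$ for some $x$ in the aperiodic minimal set $f^{-m}(K)$.

The set $O\cap\cF^{ss}(x)$ is uncountable. By Lemma~\ref{l.countable}, it contains a point $y$ whose center leaf is not exceptional. Proposition~\ref{p.aperiodic} gives $f^n(y)=h_T(y)$ for some $n>0$ and $T\in\R$. So the center arc from $y$ to $f^n(y)$ is a companion, and it is forward bounded by Corollary~\ref{c.holonomy}. Since $f^n$ has no fixed point on the line $\cF^c(y)$, every arc of this line is covered by finitely many iterates of that arc. Hence $\cF^c(y)$ is forward bounded.
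\end{proof}

\begin{proposition}\label{p.coherent}
The diffeomorphism $f$ is dynamically coherent, with foliations $\cF^{cs}$ and $\cF^{cu}$ whose leaves are saturated by $\cF^c$.
\end{proposition}
\begin{proof}
Fix $\e>0$ with $2C\e<\e_0$. We first show that, for every $x\in M$,
\begin{equation}\label{e.coherent}
y\in\cF^{ss}_\e(x)\quad\Longrightarrow\quad\theta_{[-\e,\e]}(y)\subset D_{\e_0}(x).
\end{equation}
The set of points $x$ satisfying \eqref{e.coherent} is closed. By Lemma~\ref{l.dense}, we may assume that the leaf of $x$ is forward bounded. Let $J$ be the largest interval containing $0$ on which
$$|r|\leq\e_0,\qquad d^s(\theta_r(x),h_r(y))\leq\e_0,\qquad |t(y,r)|\leq\e.$$
For $r\in J$, the pair $(r,h_r(y))$ is a short $csu$-path from $x$ to $h_r(y)$, and $d(x,h_r(y))\leq2\e$. By Lemma~\ref{l.short}, the first two inequalities are strict. Hence $|t(y,r)|=\e$ at both ends of $J$. As $t(y,\cdot)$ is strictly monotone, it maps $J$ onto $[-\e,\e]$. This proves \eqref{e.coherent}.

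The rest of the argument is standard, compare \cite{BB,M1}. By \eqref{e.coherent} and Lemma~\ref{l.short}, for all small $a>0$ and all $w\in D_a(x)$,
\begin{equation}\label{e.plaques}
D_a(w)\subset D_{3Ca}(x)\quad\textrm{and}\quad x\in D_{2Ca}(w).
\end{equation}
Fix $p\in M$ and $a$ small. If $u,u'\in\cF^{uu}_a(p)$ and $D_a(u)$ meets $D_a(u')$, then \eqref{e.plaques} gives $u'\in D_{\e_0}(u)$, so $u=u'$ by Lemma~\ref{l.short}. The discs $D_a(u)$ are thus pairwise disjoint and vary continuously with $u$. By invariance of domain, they form a foliation chart around $p$.

By \eqref{e.coherent}, a plaque of such a chart contains a disc $D_b(w)$, with $b>0$, around each of its interior points $w$. So the charts are compatible and define a foliation $\cF^{cs}$ tangent to $E^s\oplus E^c$. Two points lie in the same leaf exactly when they are joined by finitely many center and strong stable arcs. Hence $\cF^{cs}$ is invariant and its leaves are saturated by $\cF^c$. The same argument for $f^{-1}$ gives $\cF^{cu}$.
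\end{proof}

\subsection{Neighborhoods of the minimal sets}\label{s.circles}
For $n\geq1$, let $U_n$ be the set of points having a neighborhood on which $f^n(w)=\theta_{\tau(w)}(w)$ for some continuous function $\tau$. It is open. The length of the image of a center arc depends continuously on the arc, so $U_n$ is invariant under $f$ and under $\theta_t$. Consequently $U_n\subset U_{kn}$ for $k\geq1$. Put $U=\bigcup_nU_n$.

Let $x$ belong to a minimal set of $\theta_t$. For $y\in\cF^{ss}(x)$ and $z\in\cF^{uu}(x)$ close to $x$, the local center unstable leaf of $y$ and the local center stable leaf of $z$ meet along one center plaque, which we denote by $[y,z]$. This identifies the space of center plaques near $x$ with a neighborhood of $(x,x)$ in $\cF^{ss}(x)\times\cF^{uu}(x)$.

\begin{lemma}\label{l.product}
Let $e=(n,T)\in\Gamma_x$ with $n>0$. Near $x$, the homeomorphism $G_e=\theta_{-T}\circ f^n$ acts on the center plaques by
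$$[y,z]\mapsto[e\cdot y,\,e\cdot z].$$
In particular, if $e$ acts trivially near $x$ on both $\cF^{ss}(x)$ and $\cF^{uu}(x)$, then $x\in U_n$.
\end{lemma}
\begin{proof}
The map $G_e$ fixes $x$ and preserves $\cF^{cs}$, $\cF^{cu}$ and $\cF^c$. For $y\in\cF^{ss}(x)$ we have $f^n(y)=h_T(e\cdot y)$, that is,
$$G_e(y)=\theta_{t(e\cdot y,T)-T}(e\cdot y).$$
The time in this formula tends to zero as $y\to x$. So $G_e$ sends the local center unstable leaf of $y$ to that of $e\cdot y$. In the same way, it sends the local center stable leaf of $z$ to that of $e\cdot z$. This proves the first assertion. If the action on plaques is trivial, then $G_e(w)=\theta_{b(w)}(w)$ near $x$ with $b$ continuous, and we take $\tau=T+b$.
\end{proof}

By Proposition~\ref{p.aperiodic} and Lemma~\ref{l.product}, \emph{the set $U$ contains every aperiodic minimal set.}

The proof of Proposition~\ref{p.aperiodic} does not apply to a compact leaf, because on a circle the displacement of $f$ has no well defined sign. Instead, we connect the circle to an aperiodic minimal set through a trapped point.

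\begin{proposition}\label{p.compact}
Every compact center leaf is contained in $U$.
\end{proposition}
\begin{proof}
Let $K$ be a compact leaf of length $\ell$ and let $x\in K$. Recall that $\Gamma_x\simeq\Z^2$.

\begin{claim}\label{c.cyclic}
For $y\in\cF^{ss}(x)\setminus\{x\}$, the $\Gamma_x$-orbit of $y$ accumulates on $x$, and the stabilizer of $y$ is cyclic.
\end{claim}
\begin{proof}
Take elements $(n,T)\in\Gamma_x$ with $n\to+\infty$ and $0\leq T\leq\ell$. We have $d^s(\theta_T(x),f^n(y))\to0$, and Lemma~\ref{l.companion} applies uniformly to the arcs of length at most $\ell$ in $K$. Hence $(n,T)\cdot y\to x$. As $x$ is fixed by $\Gamma_x$, the orbit of $y$ is infinite. So the stabilizer has infinite index in $\Z^2$.
\end{proof}

\begin{claim}\label{c.transfer}
There are $y\in\cF^{ss}(x)\setminus\{x\}$ and $e=(n,T)\in\Gamma_x$ with $n>0$ such that $e$ fixes $y$ and acts trivially near $x$ on $\cF^{uu}(x)$.
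\end{claim}
\begin{proof}
Identify $(\cF^{ss}(x),x)$ with $(\R^d,0)$. Choose a closed ball $B$ centered at $x$ such that $h_r(B)\subset\cF^{ss}_{\delta_K}(\theta_r(x))$ for $|r|\leq\ell$. Lemma~\ref{l.birkhoff}, applied to $P=h_\ell$, gives a continuum in $\cF^{ss}(x)$ consisting of trapped points. By Lemma~\ref{l.many}, it contains a point $y$ such that $\alpha(y)$ meets an aperiodic minimal set. The center leaf of $y$ is therefore not compact, and $y\neq x$. Since $U$ is open, $f$-invariant and contains that minimal set, we have $y\in U$.

Taking a power of the element given by Lemma~\ref{l.trapped}, we obtain $e=(n,T)$ with $n>0$ such that $e\cdot y=y$ and $y\in U_n$. These two properties, and the non-compactness of the leaf, are shared by all points of the $\Gamma_x$-orbit of $y$. Indeed, $\Gamma_x$ is abelian and these points have the form $\theta_t(f^m(y))$. By Claim~\ref{c.cyclic}, we may thus assume that $y$ is as close to $x$ as we wish, with $e$ unchanged.

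Near $y$ we have $f^n(w)=\theta_{\tau(w)}(w)$ with $\tau$ continuous. As $f^n(y)=h_T(y)$ and the leaf of $y$ is not compact, $\tau(y)=t(y,T)$, which is close to $T$. Hence $G_e(w)=\theta_{\tau(w)-T}(w)$ lies in the center plaque of $w$ for all $w$ near $y$. In other words, $G_e$ fixes all plaques in a neighborhood of $[y,x]$. By Lemma~\ref{l.product}, $e\cdot z=z$ for all $z\in\cF^{uu}(x)$ close to $x$.
\end{proof}

Let $y$ and $e$ be given by Claim~\ref{c.transfer}. Exchanging the roles of the two strong foliations, we also obtain a non-trivial element $e'\in\Gamma_x$ which acts trivially near $x$ on $\cF^{ss}(x)$. By Claim~\ref{c.cyclic}, $e'$ fixes a point of the orbit of $y$, and hence it fixes $y$. So $e$ and $e'$ belong to one cyclic group, and some positive power of $e$ is a power of $e'$. This element acts trivially near $x$ on both strong leaves. Lemma~\ref{l.product} gives $x\in U$.
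\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{thm.A}]
Assume that every center leaf is periodic. We first work in the double cover of Section~\ref{s.flow}. The complement of $U$ is compact and invariant under $\theta_t$, and we have shown that it contains no minimal set. So it is empty. By compactness, $U_q$ is the whole manifold for some $q\geq1$, and there is $R>0$ such that every $x$ is joined to $f^q(x)$ by a center arc of length at most $R$. This property descends to $M$, and Theorem~\ref{t.daf}(1), applied to $f^q$, gives the second item.

Assume now that every center leaf in $M$ is fixed. Exceptional leaves lift to exceptional leaves, so there are at most countably many of them in $M$. On any other leaf, $f$ is a homeomorphism of a line without fixed points, so $f(x)$ lies between $x$ and $f^q(x)$. Hence $x$ is joined to $f(x)$ by a center arc of length at most $R$ for a dense set of points $x$. This condition is closed, so it holds on all of $M$. Theorem~\ref{t.daf}(1) gives the first item.
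\end{proof}

\section{One-dimensional foliations with periodic leaves: Proof of Theorem~\ref{thm.B}}
When the displacement along the leaves is continuous, tangency to $E^c$ is proved in \cite[Proposition G.2]{BFFP} and \cite[Proposition 3.1]{M1}. We use the same reduction as these authors, and Lemma~\ref{l.avoid} replaces their bound on the displacement.

\begin{proof}[Proof of Theorem~\ref{thm.B}]
The line field $L=T\cF$ is continuous and $Df$-invariant.

\begin{claim}
The set $A=\{x:L(x)\subset E^u(x)\}$ is empty.
\end{claim}
\begin{proof}
Write a non-zero vector of $L(x)$ as $v^{cs}+v^u$ in $(E^s\oplus E^c)\oplus E^u$, and put $\kappa(x)=\|v^{cs}\|/\|v^u\|\in[0,\infty]$. The function $\kappa$ is continuous and $A=\{\kappa=0\}$ is compact and invariant. After replacing $f$ by an iterate, we have $\kappa\circ f\leq\kappa/2$, and $\|Df|_L\|\geq2$ on $V=\{\kappa<\kappa_0\}$ for some $\kappa_0>0$. Any point whose backward orbit eventually stays in $V$ belongs to $A$. In particular, $A$ is saturated by $\cF^{uu}$.

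Choose $r>0$ such that the closed $r$-neighborhood of $A$ lies in $V\cap f(V)$. An arc of $\cF$ of length at most $r$ through a point of $A$ has its preimage in $V$, so this preimage has length at most $r/2$. By induction, all backward iterates of the arc lie in $V$, and the arc lies in $A$. Hence $A$ is also saturated by $\cF$.

Suppose that $A\neq\emptyset$. Lemma~\ref{l.avoid}, applied to the sets $\Fix(f^i)$, $i\geq1$, gives $x\in A$ such that $\omega(x)$ contains no periodic point. Let $z\in\omega(x)$ and let $f^q$, $q\geq1$, fix the leaf $\cF(z)\subset A$. Then $f^{-q}$ is a contraction of this complete leaf. So the points $f^{-qn}(z)\in\omega(x)$ converge to a periodic point, a contradiction.
\end{proof}

By compactness, the angle between $L$ and $E^u$ is bounded from below. Since $L(x)=Df^{-n}(L(f^n(x)))$ for all $n\geq0$, domination gives $L\subset E^s\oplus E^c$. The same argument for $f^{-1}$ gives $L\subset E^c\oplus E^u$. Therefore $L=E^c$.
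\end{proof}

\end{document}
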